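\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\we}{\wedge}

\begin{document}

\title{\bf Quadratic complexes and the tangent sections\\ of their singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof, uniform in the Segre symbol, of the theorem of Avritzer and Lange on the moduli spaces $\cM_{qc}(\sigma)$ of quadratic line complexes and $\cM_{ss}(\sigma)$ of their singular surfaces. Both spaces are identified with moduli spaces of points on a line. Except for $\sigma=[(111)111]$, the morphism between them forgets one point, so its fibres are curves. The main step recovers a complex from a single tangent plane section of its singular surface.
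\end{abstract}

\section{Introduction}

The lines of $\PP^3$ form a smooth quadric $G\subset\PP^5$, and a second quadric $F$ cuts out a {\it quadratic complex} $X=F\cap G$. The lines of $X$ through a point of $\PP^3$ form a quadratic cone. The points where this cone degenerates make up a quartic, the {\it singular surface} of $X$. Complexes with projectively equivalent singular surfaces are called {\it cosingular}. The discrete invariant of $X$ is its Segre symbol $\sigma$, the Jordan type of $G^{-1}F$.

Suppose that $\sigma$ has $r\geq3$ brackets, each of length at most $3$. There are 23 such symbols. The main theorem of Avritzer and Lange \cite[Theorems 4.7, 6.4 and Table 7.3]{AL} says the following. The complexes with symbol $\sigma$ have a quasiprojective moduli space $\cM_{qc}(\sigma)$ of dimension $r-2$. Their singular surfaces have a quasiprojective moduli space $\cM_{ss}(\sigma)$. Taking the singular surface gives a morphism
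$$
\pi:\cM_{qc}(\sigma)\longrightarrow\cM_{ss}(\sigma),
$$
whose general fibres are curves, except for $\sigma=[(111)111]$, where the fibre is a surface. Their proof uses the Hilbert--Mumford criterion for two group actions, a case by case computation of stabilizers, a theorem on locally trivial deformations, and equations for all 23 kinds of surfaces, which are treated with Maple.

We prove the theorem without any of these. Let $M_{0,n}$ be the moduli space of $n$ distinct ordered points of $\PP^1$, and let $\fS$ be the group permuting equal brackets of $\sigma$. We show (Theorems \ref{qc}, \ref{ss} and \ref{main}) that $\pi$ is the map
$$
M_{0,r+1}/\fS\longrightarrow M_{0,r}/\fS
$$
which forgets the last point. There are two exceptions. For $\sigma=[(111)111]$ the target is a point, and for $\sigma=[222]$ one needs two copies of this map. In particular {\it every} fibre is an irreducible rational curve if $\sigma\ne[(111)111]$.

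The real task is to show that the singular surface determines the cross ratios of the eigenvalues of $G^{-1}F$. One $3\times3$ determinant shows that a tangent plane section has the equation
$$
-y_1^2B(y_0,y_1)+2y_1y_2C(y_0,y_1)+y_2^2D(y_0,y_1,y_2)=0,
$$
and the coefficients of $F$ can be read off from the quadratic forms $B,C,D$ (Lemma \ref{recon}). This does not involve the singularities of the surface, and so it treats the degenerate symbols together with the generic one.

The underlying geometry is classical. The family of cosingular complexes $(F-tG)^{-1}$ is due to Klein \cite{K}, and its degenerate cases were studied by Segre \cite{Sg}; see also \cite{J}. For a Kummer surface it is classical that the tangents at a general point are singular lines of the cosingular complexes, and that the six bitangents among them correspond to the eigenvalues (see \cite{J}, \cite{Hu}). Lemma \ref{section}(b) is an algebraic form of this. The classification in Section 2 is that of Weierstrass and Segre; see \cite{FMS} for a recent account. What we add is the explicit reconstruction in Section 5 and its use in constructing the quotients.

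\medskip
{\it Notation}: Varieties are complex and reduced, but may be reducible. A moduli space is a geometric quotient, as in \cite{AL}. We use the same letter for a quadratic form and its symmetric matrix. Besides linear algebra we need two general facts.
\begin{itemize}
\item[(I)] A constructible set which is locally closed in the classical topology is Zariski locally closed. A holomorphic map of varieties with constructible graph is a morphism \cite[Propositions 7 and 8]{Se}.
\item[(II)] Let an algebraic group act on an irreducible variety. A surjective morphism to a normal variety whose fibres are the orbits is a geometric quotient \cite[Proposition 6.6]{Bo}.
\end{itemize}

\section{The Segre symbol}

Let $V=\CC^4$ have basis $e_0,\dots,e_3$ and coordinates $y_0,\dots,y_3$. On $W=\Lambda^2V$ define a symmetric form by $u\we w=(u,w)\,e_0\we e_1\we e_2\we e_3$, so that $G(w)=(w,w)$. The maximal isotropic subspaces are the spaces $\alpha(p)=p\we V$, for a point $p$ of $\PP^3$, and $\Lambda^2h$, for a plane $h$. An isometry of determinant $-1$ exchanges these two families. The isotropic subspaces of dimension 2 are the pencils $p\we h$ with $p\in h$. The group $SL(4)$ maps onto $SO(G)$.

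Write $F(w)=(w,Aw)$ with $A$ self-adjoint. A complex is then a non-scalar self-adjoint operator up to $A\mapsto c_1A+c_2$ with $c_1\neq0$. So the complexes form the projective space $\PP^{19}$ of self-adjoint operators of trace zero. They are {\it isomorphic} if they differ by an element of $SO(G)$. The group $GL(4)$ acts by conjugation, and it has the same orbits as $SO(G)$ because scalars act trivially.

The Segre symbol of $A$ has one bracket for each eigenvalue, listing the sizes of its Jordan blocks. From now on $\sigma$ has $r\ge3$ brackets of length at most 3, and $\cA(\sigma)$ is the set of self-adjoint operators with symbol $\sigma$. The next lemma and its proof are well known (compare \cite[Chapter XI]{Ga}).

\begin{lem}\label{isom}
If self-adjoint operators $A,A'$ on two nondegenerate quadratic spaces are similar, then they are intertwined by an isometry.
\end{lem}

\begin{proof}
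Let $uA=A'u$ with $u$ invertible. Then $u^*u$ is invertible, self-adjoint and commutes with $A$. It has a square root $s$ which is a polynomial in $u^*u$, and $us^{-1}$ is the required isometry.
\end{proof}

For coprime polynomials $\theta,\mu$ let $E(\theta/\mu)$ be the space $\CC[t]/(\mu)$ with the nondegenerate form $(u,v)=\sum\operatorname{Res}\,(uv\theta/\mu)\,dt$, summed over the roots of $\mu$, and with the self-adjoint operator $t$. By Lemma \ref{isom}, $(W,A)$ is an orthogonal sum of spaces $E(1/(t-\lambda)^e)$, one for each Jordan block. In the bases $(t-\lambda)^j$ the form does not depend on $\lambda$. This gives normal forms $A_\lambda\in\cA(\sigma)$, depending algebraically on the distinct eigenvalues $\lambda=(\lambda_1,\dots,\lambda_r)$, whose eigenspaces do not depend on $\lambda$.

If $\sigma=[222]$, the three eigenlines span a maximal isotropic subspace. We call the family to which it belongs the {\it sign} of $A$. For the other symbols all references to the sign are to be ignored.

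\begin{lem}\label{conj}
Two similar operators in $\cA(\sigma)$ are conjugate under $SO(G)$ if and only if they have the same sign.
\end{lem}

\begin{proof}
They are conjugate under $O(G)$. If $\sigma\neq[222]$, there is a Jordan block of odd size, since $r\ge3$. The map which is $-1$ on this block and $1$ on the others has determinant $-1$ and commutes with $A$. If $\sigma=[222]$, an isometry preserves the sign exactly when it lies in $SO(G)$.
\end{proof}

\section{Moduli of quadratic complexes}

\begin{lem}\label{loc}
The set $\cA(\sigma)$ is locally closed. On it the eigenvalues, labelled by their brackets, are locally holomorphic functions, and the sign is locally constant.
\end{lem}

\begin{proof}
Take small disjoint discs around the eigenvalues of $A_0\in\cA(\sigma)$. For $A$ near $A_0$ the spectral projectors $\Pi_i(A)$ of these discs are holomorphic in $A$, and so are the numbers $\lambda_i(A)=\operatorname{tr}(A\Pi_i)/\operatorname{rk}\Pi_i$. Put
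$$
\rho_{ij}(A)=\operatorname{rk}\,(A-\lambda_i(A))^j\,\Pi_i(A),\qquad 1\le j\le6 .
$$
By semicontinuity $\rho_{ij}(A)\ge\rho_{ij}(A_0)$. If equality holds throughout, then $A\in\cA(\sigma)$, and $\lambda_i(A)$ is an eigenvalue with the same bracket as $\lambda_i(A_0)$. Conversely, let $A\in\cA(\sigma)$. Then $\lambda_i(A)$ is its only eigenvalue in the $i$-th disc, so $\sum\rho_{ij}(A)$ is determined by $\sigma$, and equality holds throughout.

Thus near $A_0$ the set $\cA(\sigma)$ is given by the analytic conditions $\rho_{ij}(A)\le\rho_{ij}(A_0)$. It is constructible, being swept out by the $A_\lambda$ under $O(G)$, so (I) applies. For $\sigma=[222]$ the eigenlines are the images of the $(A-\lambda_i)\Pi_i$ and vary continuously.
\end{proof}

Hence the complexes with symbol $\sigma$ form a locally closed subset $R(\sigma)\subset\PP^{19}$. Recall that $M_{0,n}$ is an affine open subset of $\CC^{n-3}$. The group $\fS$ acts on $M_{0,r+1}$ and $M_{0,r}$ by permuting the first $r$ points. Put
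$$
K(\sigma)=M_{0,r+1}/\fS,\qquad L(\sigma)=M_{0,r}/\fS .
$$
For $\sigma=[222]$ take instead two disjoint copies of each, indexed by the sign. These are normal affine varieties of dimensions $r-2$ and $r-3$.

\begin{teo}\label{qc}
The moduli space $\cM_{qc}(\sigma)=R(\sigma)/SO(G)$ exists and is isomorphic to $K(\sigma)$. In particular it is affine of dimension $r-2$.
\end{teo}

\begin{proof}
Send $A$ to the class of $(\lambda_1,\dots,\lambda_r,\infty)$, together with its sign. This is unchanged under $A\mapsto c_1A+c_2$ and defines a surjection $R(\sigma)\to K(\sigma)$. Its graph is constructible, so it is a morphism by Lemma \ref{loc} and (I). Its fibres are the orbits by Lemma \ref{conj}. The complexes of a given sign form an irreducible variety, being an image of $SO(G)\times(\CC^r\setminus\text{diagonals})$. Now apply (II).
\end{proof}

\section{The singular surface and its tangent sections}

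For $0\ne p\in V$ choose $v_1,v_2,v_3$ with $\det(p,v_1,v_2,v_3)=1$. Let $S_A(p)$ be the Gram determinant of $F$ in the basis $p\we v_1,\,p\we v_2,\,p\we v_3$ of $\alpha(p)$. It does not depend on the $v_i$, and it is regular and homogeneous of degree 4 in $p$. The quartic form $S_A$ is the equation of the singular surface. It is a cubic polynomial in $A$, and $S_{gAg^{-1}}$ is proportional to $S_A\circ g^{-1}$ for $g\in GL(4)$. Here and below, proportional means equal up to a nonzero factor.

Let $\gamma\in PGL(2)$ have no pole at an eigenvalue of $A$. We call $\gamma(A)$ a {\it M\"obius transform} of $A$. It has the same symbol and sign as $A$, and its eigenvalues are the $\gamma(\lambda_i)$.

\begin{lem}[Klein]\label{klein}
The forms $S_{\gamma(A)}$ and $S_A$ are proportional.
\end{lem}

\begin{proof}
Since $\alpha(p)$ is isotropic, $S_{c_1A+c_2}=c_1^3S_A$. It remains to treat $A^{-1}$. Extend the basis of $\alpha(p)$ to a basis of $W$ in which $G=\left(\begin{smallmatrix}0&1_3\\1_3&0\end{smallmatrix}\right)$. The form belonging to $A^{-1}$ has matrix $GF^{-1}G$, whose upper left block is the lower right block of $F^{-1}$. Jacobi's formula for complementary minors gives $S_{A^{-1}}(p)=S_A(p)/\det F=-S_A(p)/\det A$.
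\end{proof}

Put $x=e_0\we e_1$ and $h=\langle e_0,e_1,e_2\rangle$. Suppose that $x$ lies in the kernel of $F|_{\alpha(e_0)}$, that is, $Ax\in\alpha(e_0)$. Let $\varepsilon$ be the Gram determinant of $F$ on $e_0\we e_2,\,e_0\we e_3$. For $z\in\langle e_1,e_2,e_3\rangle$ consider the Gram matrix in the basis $(e_0+z)\we e_i$, $i=1,2,3$. Its first row and column vanish at $z=0$, so
\begin{equation}\label{tan}
S_A(e_0+z)=2\varepsilon\,(Ax,z\we e_1)+O(z^2).
\end{equation}

We call $A$ {\it normalized} if $Ax=e_2\we e_0$. Then (\ref{tan}) says that
\begin{equation}\label{tan2}
S_A=-2\varepsilon\,y_0^3y_3+(\text{terms of degree}\le2\text{ in }y_0).
\end{equation}
Write the elements of $W$ as $m_0\,e_1\we e_2+m_1\,e_2\we e_0+m_2\,x+v\we e_3$ with $v\in h=\CC^3$. A bar will denote the first two coordinates of a vector in $\CC^3$. Then $G=2\,m\cdot v$, and $A$ is normalized if and only if
\begin{equation}\label{F}
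F=P(\bar m)+2\,\bar m^{\top}Qv+2m_2v_1+T(v),
\end{equation}
with quadratic forms $P,T$ and a $2\times3$ matrix $Q$. Put $\delta=\det P$, let $B$ be the adjugate of $P$, and let $\chi(t)=\det(t-A)$.

\begin{lem}\label{section}
Let $A$ be normalized.

{\em (a)} On $h$ we have $S_A(y)=\delta\,y_2^2\,T(y)-B(y_2Qy-y_1\bar y)$.

{\em (b)} Write $S_A(y_0,t,1,0)=a(t)y_0^2+2b(t)y_0+c(t)$. Then
$$
ac-b^2=\delta\chi\qquad\text{and}\qquad a(t)=\chi(t)\,\bigl(x,(A-t)^{-1}x\bigr).
$$

{\em (c)} The coefficient $q(y_1,y_2)$ of $y_0^2$ in $S_A|_h$ has determinant $-\delta\varepsilon$.
\end{lem}

\begin{proof}
We compute with
$$
F-tG=P(\bar m)+2\,\bar m^{\top}(Qv-t\bar v)+2m_2(v_1-tv_2)+T(v).
$$

(a): Let $y=(y_0,t,1)\in h$. Then $\alpha(y)$ has the basis $e_1\we y,\ y\we e_0,\ y\we e_3$. The first two vectors have $v=0$ and $\bar m=(1,0),\,(0,1)$. The third has $m=0$ and $v=y$. On $\alpha(y)$ we have $v_1-tv_2=0$ and $F=F-tG$. Hence
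\begin{equation}\label{det}
S_A(y)=\det\begin{pmatrix}P&Qy-t\bar y\\(Qy-t\bar y)^{\top}&T(y)\end{pmatrix}=\delta\,T(y)-B(Qy-t\bar y).
\end{equation}
Homogenizing gives (a).

(b): By continuity we may assume $\delta\neq0$. Put $u=te_1+e_2$, and let $\Phi$ be the matrix of $F-tG$ in the basis
$$
e_1\we e_2,\quad e_2\we e_0,\quad e_0\we e_3,\quad u\we e_3,\quad x,\quad e_1\we e_3 .
$$
Then $\det\Phi=-\chi(t)$, because $\det G=-1$ in this basis. The fifth row of $\Phi$ is $(0,0,0,0,0,1)$. So $\det\Phi=-\Delta_4$, and the cofactor of the entry $(4,4)$ is $-\Delta_3$, where $\Delta_j$ is the $j$-th leading principal minor. By (\ref{det}), the Schur complement of $P$ in the leading $4\times4$ block is $\delta^{-1}\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Thus $\Delta_3=a$ and $\Delta_4=(ac-b^2)/\delta$, which gives the first identity. The linear form $(x,\cdot)=v_2$ is the fourth coordinate in this basis. Therefore $(x,(A-t)^{-1}x)$ is the entry $(4,4)$ of $\Phi^{-1}$, which is $a/\chi$.

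(c): Put $s=Q_{00}y_2-y_1$. By (a),
$$
q=-P_{11}s^2+2P_{01}Q_{10}\,sy_2+(\delta T_{00}-P_{00}Q_{10}^2)\,y_2^2 .
$$
Its determinant is $-\delta(P_{11}T_{00}-Q_{10}^2)=-\delta\varepsilon$.
\end{proof}

We call a quartic form $S$ {\it adapted} if
\begin{equation}\label{adapted}
S=k\,y_0^3y_3+y_0^2\bigl(q(y_1,y_2)+y_3\,l(y_1,y_2,y_3)\bigr)+(\text{terms of degree}\le1\text{ in }y_0)
\end{equation}
and $S(y_0,y_1,0,0)=-y_1^2B(y_0,y_1)$, where $k$, $\det q$ and $\det B$ are nonzero. This means that the surface is smooth at $e_0$ with tangent plane $h$, that its section by $h$ has a node at $e_0$, and that the two residual points of intersection with the tangent line $x$ are distinct. By (\ref{tan2}) and Lemma \ref{section}(a),(c),
\begin{equation}\label{crit}
\text{for normalized $A$, the form $S_A$ is adapted if and only if $\det q\ne0$.}
\end{equation}

Write $\chi=\mu\nu$, where $\mu$ is the minimal polynomial of $A$. We call $\sigma$ {\it ordinary} if $\nu$ has degree at most 2 and no multiple root. If $r\ge4$, then $\deg\nu\le2$, and a double root of $\nu$ forces $\sigma=[(111)111]$. So all other symbols with $r\ge4$ are ordinary. So is $[222]$, for which $\nu=1$.

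\begin{lem}\label{exist}
Let $A\in\cA(\sigma)$. Then $S_A\ne0$. If $\sigma$ is ordinary, then $S_A\circ g$ is adapted for some $g\in SL(4)$.
\end{lem}

\begin{proof}
Suppose that $\deg\mu\ge4$. Choose a monic polynomial $\theta$ of degree $\deg\mu-4$, prime to $\chi$ and without multiple roots. In the orthogonal decomposition of $W$ take one largest Jordan block for each eigenvalue. By Lemma \ref{isom} their sum is isomorphic to $E(\theta/\mu)$. The vector $w$ corresponding to $1$ satisfies
$$
\sum_{j\geq0}(w,A^jw)\,t^{-j-1}=\bigl(w,(t-A)^{-1}w\bigr)=\theta(t)/\mu(t)=t^{-4}+\cdots .
$$
So $(w,A^jw)=0$ for $j\le2$ and $(w,A^3w)=1$. Hence $w$ and $Aw$ span an isotropic subspace of dimension 2. After conjugation by $SL(4)$ we may assume that $w=x$ and that $A$ is normalized. Lemma \ref{section}(b) now gives $q(t,1)=a(t)=-\theta\nu$. In particular $S_A\neq0$. If $\sigma$ is ordinary, the quadratic polynomial $\theta\nu$ has distinct roots, and (\ref{crit}) applies.

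If $\deg\mu=3$, then $A$ is diagonalizable, with multiplicities at most 3. Order an orthonormal eigenbasis $w_1,\dots,w_6$ so that $w_j$ and $w_{j+3}$ have different eigenvalues. Then $F$ is nondegenerate on the isotropic space spanned by the three vectors $w_j+iw_{j+3}$. Changing the sign of $w_6$ if necessary, this space is some $\alpha(p)$.
\end{proof}

\section{Reconstruction of a complex from a tangent section}

Let $H\subset GL(4)$ be the group fixing every vector of $h$. It consists of the maps $e_3\mapsto\kappa e_3+z$ with $\kappa\neq0$ and $z\in h$. It preserves the set of normalized operators and the set of adapted forms.

\begin{lem}\label{recon}
For each adapted form $S$ there is a normalized operator $\Psi(S)$, depending holomorphically on $S$, with $S_{\Psi(S)}|_h=S|_h$. Every normalized $A$ for which $S_A|_h$ is proportional to $S|_h$ is conjugate to $\Psi(S)$ under $H$.
\end{lem}

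\begin{proof}
Since $S|_h$ is singular at $e_0$, there are unique quadratic forms $B,C,D$ with
$$
S|_h=-y_1^2B(\bar y)+2y_1y_2C(\bar y)+y_2^2D(y),
$$
and $\det B\neq0$. Call a form (\ref{F}) {\it reduced} if $BQ=(C\,|\,0)$ with a symmetric $2\times2$ matrix $C$. For such a form Lemma \ref{section}(a) reads
$$
S_A|_h=-y_1^2B(\bar y)+2y_1y_2C(\bar y)+y_2^2\bigl(\delta\,T(y)-B(Qy)\bigr).
$$
So there is exactly one reduced form with $S_A|_h=S|_h$. It is given by
$$
P=\operatorname{adj}B,\qquad Q=B^{-1}(C\,|\,0),\qquad T(y)=\bigl(D(y)+B(Qy)\bigr)/\det B ,
$$
and we let $\Psi(S)$ be its operator.

Now let $A$ be as in the statement, so that $\delta\ne0$. Conjugation by $e_3\mapsto\kappa e_3$ replaces $(P,Q,T)$ by $(\kappa P,Q,T/\kappa)$ and multiplies $S_A|_h$ by $\kappa$. So we may assume $S_A|_h=S|_h$. The substitution $e_3\mapsto e_3+z$ replaces $F(m,v)$ by $F(m+v\times z,v)$. It leaves $P$ and $S_A|_h$ unchanged, and it adds
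$$
\delta\begin{pmatrix}0&z_2&-z_1\\-z_2&0&z_0\end{pmatrix}
$$
to $BQ$. A suitable $z$ makes $F$ reduced, and then $A=\Psi(S)$.
\end{proof}

\begin{prop}\label{torelli}
If an adapted form $S$ is proportional to $S_A$, then some M\"obius transform of $A$ is conjugate to $\Psi(S)$ under $H$.
\end{prop}

\begin{proof}
By Lemmas \ref{klein} and \ref{recon} it suffices to find a normalized M\"obius transform of $A$. Since $S(e_0)=0$, the form $F|_{\alpha(e_0)}$ has a nonzero vector $x'=e_0\we e_1'$ in its kernel. The surface is smooth at $e_0$, so (\ref{tan}), applied in a basis beginning with $e_0,e_1'$, shows that $Ax'\notin\CC x'$. Hence $A$ is normalized with respect to some basis $e_0,e_1',e_2',e_3'$ of determinant 1. By (\ref{tan2}) the plane $\langle e_0,e_1',e_2'\rangle$ is the tangent plane $h$. Thus $x'$ and $Ax'$ span $e_0\we h$. The section by $h$ has a node at $e_0$, so $\delta\ne0$ in this basis by Lemma \ref{section}(c).

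If $x$ is proportional to $x'$, put $A'=A$. Otherwise $x$ is proportional to $(A-t)x'=-e_0\we(te_1'+e_2')$ for some $t\in\CC$. The two residual points of $S$ on this line are distinct, which means that $ac-b^2\neq0$ at $t$. Then $\chi(t)\ne0$ by Lemma \ref{section}(b), and we put $A'=(A-t)^{-1}$. In both cases $A'x$ lies in $e_0\we h$ and not in $\CC x$. So $c_1A'+c_2$ is normalized for suitable $c_1\ne0$ and $c_2$.
\end{proof}

The last lemma of this section is needed only to see that the singular surfaces form a locally closed set.

\begin{lem}\label{slice}
The $H$-orbit of an adapted form $S$ contains exactly one form $n(S)$ with $k=1$ and $l=0$ in {\em(\ref{adapted})}. It depends holomorphically on $S$.
\end{lem}

\begin{proof}
Substitute $y_3\mapsto\kappa y_3$ and $y_i\mapsto y_i+z_iy_3$ for $i\le2$. The coefficient of $y_0^3y_3$ determines $\kappa$. Those of $y_0^2y_1y_3$ and $y_0^2y_2y_3$ give linear equations for $z_1,z_2$ with the invertible matrix $2q$. That of $y_0^2y_3^2$ is $3k\kappa z_0$ plus terms already determined.
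\end{proof}

\section{Moduli of singular surfaces and cosingular complexes}

Let $Z_\sigma\subset\PP^{34}$ be the set of singular surfaces of the complexes with symbol $\sigma$. By Lemma \ref{exist} it is the image of an $SL(4)$-equivariant morphism $R(\sigma)\to\PP^{34}$, so it is constructible.

\begin{teo}\label{ss}
The set $Z_\sigma$ is locally closed, and the moduli space $\cM_{ss}(\sigma)=Z_\sigma/SL(4)$ exists. It is a point if $\sigma=[(111)111]$. Otherwise it is isomorphic to $L(\sigma)$, and so is affine of dimension $r-3$.
\end{teo}

\begin{proof}
Let $\sigma$ be ordinary. Define $\varphi:Z_\sigma\to L(\sigma)$ by sending $S_A$ to the class of $(\lambda_1,\dots,\lambda_r)$, together with the sign of $A$. This is well defined. Indeed, by Lemma \ref{exist} we may assume that $S=S_A$ is adapted, and then Proposition \ref{torelli} shows that the class and the sign are those of $\Psi(S)$. The map $\varphi$ is invariant and surjective, and its graph is constructible. If $\varphi(S_A)=\varphi(S_{A'})$, then $A'$ is conjugate under $SO(G)$ to a M\"obius transform of $A$ by Lemma \ref{conj}. So the fibres of $\varphi$ are the orbits, by Lemma \ref{klein}.

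Now we work near a point $S_0$ of $Z_\sigma$, which we may take to be adapted. By the implicit function theorem, a form $S$ near $S_0$ has a smooth zero near $e_0$ which depends holomorphically on $S$, as does the tangent plane there. So there is $g_S\in SL(4)$, holomorphic in $S$ and equal to $1$ at $S_0$, such that $S'=S\circ g_S$ is adapted. The form $S_{\Psi(S')}$ is adapted as well, by (\ref{crit}). We claim that
\begin{equation}\label{eqs}
S\in Z_\sigma\iff \Psi(S')\in\cA(\sigma)\ \text{ and }\ n(S')=n\bigl(S_{\Psi(S')}\bigr).
\end{equation}
The implication $\Leftarrow$ is clear. If $S\in Z_\sigma$, Proposition \ref{torelli} shows that $\Psi(S')\in\cA(\sigma)$ and that $S'$ is proportional to $S_{\Psi(S')}\circ\eta$ for some $\eta\in H$. Restriction to $h$ shows that the factor is 1, which proves (\ref{eqs}).

By (\ref{eqs}) and Lemma \ref{loc}, the set $Z_\sigma$ is given by analytic equations near $S_0$. Moreover $\varphi$ is holomorphic there, since $\varphi(S)$ is given by the eigenvalues and the sign of $\Psi(S')$. By (I), $Z_\sigma$ is locally closed and $\varphi$ is a morphism. The surfaces of a given sign form an irreducible variety, as the complexes do. So $\varphi$ is a geometric quotient by (II).

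If $\sigma$ is not ordinary, we show that $Z_\sigma$ is a single orbit. It is then locally closed, and its quotient is a point. Suppose $r=3$. Then $\sigma\ne[222]$ and $L(\sigma)$ is a point. Any two triples of eigenvalues differ by an element of $PGL(2)$, so Lemmas \ref{conj} and \ref{klein} apply.

There remains $\sigma=[(111)111]$. Every complex is isomorphic to some $A_\lambda$ with triple eigenvalue $0$. The kernel $U$ of $A_\lambda$ does not depend on $\lambda$, and $F$ induces a nondegenerate form $\bar F$ on $W/U$. Fix a basis of $W/U$, and let $d(p)$ be the determinant of the projection $\alpha(p)\to W/U$. Then $S_{A_\lambda}(p)=\det\bar F\cdot d(p)^2$, so the surface does not depend on $\lambda$.
\end{proof}

\begin{teo}\label{main}
Taking the singular surface induces a surjective morphism
$$
\pi:\cM_{qc}(\sigma)\longrightarrow\cM_{ss}(\sigma).
$$
If $\sigma\ne[(111)111]$, every fibre of $\pi$ is an irreducible rational curve. If $\sigma=[(111)111]$, there is a single fibre, and it is a surface.
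\end{teo}

\begin{proof}
The last case is immediate from Theorems \ref{qc} and \ref{ss}. In the other cases, by the construction of the two quotients, $\pi$ is the morphism $K(\sigma)\to L(\sigma)$ induced by the map $M_{0,r+1}\to M_{0,r}$ which forgets the last point. Each fibre of the latter is a projective line minus $r$ points, and each fibre of $\pi$ is the image of one of these under the finite map $M_{0,r+1}\to K(\sigma)$.
\end{proof}

Theorems \ref{qc}, \ref{ss} and \ref{main} give all the dimensions in the 23 rows of \cite[Table 7.3]{AL}:
\begin{center}
\begin{tabular}{c|c|c|c|c}
Segre symbol $\sigma$&number&$\dim\cM_{qc}(\sigma)$&$\dim\cM_{ss}(\sigma)$&fibre dimension\\
\hline\hline
$r=6$&1&4&3&1\\ \hline
$r=5$&2&3&2&1\\ \hline
$r=4$, $\sigma\ne[(111)111]$&5&2&1&1\\ \hline
$[(111)111]$&1&2&0&2\\ \hline
$r=3$&14&1&0&1
\end{tabular}
\end{center}

\begin{rem}
Three points of comparison with \cite{AL} should be noted.

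(a) There $Z_\sigma$ is introduced as an equisingularity stratum, and in the dimension count it is treated as the set of singular surfaces of complexes with symbol $\sigma$. We have taken the second description as the definition.

(b) The variety $R([222])$ is not irreducible, contrary to the introduction of \cite{AL}. It has one component for each sign, and $\cM_{ss}([222])$ consists of two points. This agrees with the two subcases listed in \cite[Theorem 2, Case 7]{FM}, and it does not affect the dimensions.

(c) The construction of $\cM_{ss}(\sigma)$ in \cite{AL} rests on the semistability of the singular surfaces. This fails for some symbols: for $[(211)11]$ the surface listed there is a pair of double planes, which is unstable. The proof above does not use semistability.
\end{rem}

\begin{thebibliography}{FMS}

\bibitem[AL]{AL} D. Avritzer, H. Lange: {\it Moduli spaces of quadratic complexes and their singular surfaces}. Geom. Dedicata 127 (2007), 177--197. Numbering as in arXiv:0707.2440.

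\bibitem[Bo]{Bo} A. Borel: {\it Linear Algebraic Groups}. Second edition, Springer (1991).

\bibitem[FM]{FM} E. V. Ferapontov, J. Moss: {\it Linearly degenerate PDEs and quadratic line complexes}. arXiv:1204.2777.

\bibitem[FMS]{FMS} C. Fevola, Y. Mandelshtam, B. Sturmfels: {\it Pencils of quadrics: old and new}. arXiv:2009.04334.

\bibitem[Ga]{Ga} F. R. Gantmacher: {\it The Theory of Matrices}, Vol. II. Chelsea (1959).

\bibitem[Hu]{Hu} R. W. H. T. Hudson: {\it Kummer's Quartic Surface}. Cambridge University Press (1905).

\bibitem[J]{J} C. M. Jessop: {\it A Treatise on the Line Complex}. Cambridge University Press (1903).

\bibitem[K]{K} F. Klein: {\it Zur Theorie der Liniencomplexe des ersten und zweiten Grades}. Math. Ann. 2 (1870), 198--226.

\bibitem[Sg]{Sg} C. Segre: {\it Sulla geometria della retta e delle sue serie quadratiche}. Mem. R. Accad. Sci. Torino (2) 36 (1884).

\bibitem[Se]{Se} J.-P. Serre: {\it G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}. Ann. Inst. Fourier 6 (1956), 1--42.

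\end{thebibliography}

\end{document}
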